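\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Int}{Int}
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newenvironment{named}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title[Embeddings of 4-manifolds in 7-space and surgery on links]
{Smooth embeddings of 4-manifolds in 7-space\\ and surgery on links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All manifolds and embeddings are smooth. Let $N$ be a closed connected
4-manifold with $H_1(N)=0$ and square-free signature. Skopenkov classified the
embeddings $N\to\R^7$ and showed that knots $S^4\to\R^7$ act trivially on them.
We give {\it a short proof in which no surgery obstruction occurs}. Two
embeddings with the same Bo\'echat--Haefliger invariant differ by surgery on a
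link of 3-spheres in the complement. This link lies in a ball, and so the
embeddings are isotopic. The Bo\'echat--Haefliger existence theorem is obtained
along the way. We also give a short proof of Skopenkov's Effectiveness Theorem,
using vector bundles over $S^7$.
\end{abstract}

\maketitle

\section{Introduction}

\sub{Knotted 4-manifolds in 7-space.}

Manifolds, embeddings and isotopies are smooth, and (co)homology is integral
unless indicated. Write $E^7(N)$ for the set of isotopy classes of embeddings of
a closed connected oriented 4-manifold $N$ in $\R^7$. Haefliger's group
$E^7(S^4)\cong\Z_{12}$ \cite{Ha66} acts on this set by the connected sum $\#$.
For $H_1(N)=0$, Bo\'echat and Haefliger \cite{BH70} described the set of orbits
by an invariant $\varkappa:E^7(N)\to H_2(N)$, recalled in \S2. Skopenkov
\cite{Sk10} found cases in which the action is trivial and cases in which it is
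free. Crowley and Skopenkov then determined all the orbits \cite{CS11}; see
\cite{CS16} for $H_1(N)\ne0$. The last three works use Kreck's modified surgery
\cite{Kr99}.

\sub{Main results.}

We give new proofs of the two main results of \cite{Sk10}. The first is our
principal object.

\begin{named}{The Triviality Theorem 1.1}
Suppose that $N$ is a closed connected 4-manifold, $H_1(N)=0$, and no square
$s^2$ with $s\ge2$ divides the signature $\sigma(N)$.

(a) The embeddings $f\#g$ and $f$ are isotopic for all $f:N\to\R^7$ and
$g:S^4\to\R^7$.

(b) The invariant $\varkappa$ is a bijection
$$E^7(N)\to\{x\in H_2(N)\ |\ x\bmod2=PDw_2(N),\ x\cap x=\sigma(N)\}.$$
\end{named}

For instance, $\CP^2$ has exactly two embeddings in $\R^7$ up to isotopy. They
are mirror images, since a reflection of $\R^7$ changes the sign of $\varkappa$.

\begin{named}{The Effectiveness Theorem 1.2}
Suppose that $N$ is a closed connected 4-manifold, $H_1(N)=0$, and $f:N\to\R^7$
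is an embedding with $\varkappa(f)=0$; the last condition holds if
$fN\subset\R^6$. If $f\#g_1$ and $f\#g_2$ are isotopic, then so are the
embeddings $g_1,g_2:S^4\to\R^7$.
\end{named}

In \cite{Sk10} this is stated for simply-connected $N$ and $fN\subset\R^6$. The
form above also follows from \cite{CS11}.

\sub{Ideas of proof.}

Let $C_f$ be the exterior of $fN$ in $S^7=\R^7\cup\infty$. A {\it link} is a
finite union of disjoint embedded 3-spheres in the interior of a 7-manifold. We
split Theorem 1.1 into a uniqueness statement and an existence statement. In both,
$N$ is a closed connected oriented 4-manifold with $H_1(N)=0$ and arbitrary
signature.

\begin{named}{The Primitivity Theorem 1.3}
Embeddings $f_0,f_1:N\to\R^7$ with $\varkappa(f_0)=\varkappa(f_1)$ and
$\pi_3(C_{f_0})=0$ are isotopic. {\rm(Cf.\ \cite[Theorem 1.4]{Sk10}.)}
\end{named}

\begin{named}{The Realization Theorem 1.4}
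{\rm\cite{BH70}} Every $x\in H_2(N)$ with $x\bmod2=PDw_2(N)$ and
$x\cap x=\sigma(N)$ is a value of $\varkappa$.
\end{named}

\begin{proof}[Deduction of the Triviality Theorem 1.1]
By the Exterior Lemma 2.2(a) below and Theorem 1.4, the image of $\varkappa$ is
as stated. Each $x$ in the image is primitive, because $x=sy$ implies
$s^2\mid\sigma(N)$. So $\pi_3(C_f)=0$ for every $f$ by Lemma 2.2(c), and
$\varkappa$ is injective by Theorem 1.3. This proves (b). Part (a) follows
because $\varkappa(f\#g)=\varkappa(f)$ by Lemma 2.2(b).
\end{proof}

To prove Theorem 1.3 we join $C_{f_0}$ to $C_{f_1}$ by a spin cobordism over
$\CP^\infty$ which has only 4-handles. This opening is taken from
\cite{Kr99,Sk10,CS11}. The hard work in \cite{Sk10,CS11} is to find a cobordism
that can be turned into an $h$-cobordism. Our observation is that {\it no
$h$-cobordism is needed}. If $\pi_3(C_{f_0})=0$, then the attaching link of the
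4-handles lies in a ball. Whatever its framings and linking numbers, the surgery
does not touch the complementary ball of $S^7$, which contains $f_0N$. So $f_1$
is obtained from $f_0$ by re-embedding a 7-ball, and hence by an isotopy.

The simplest earlier proof of Theorem 1.1 known to me is the original one;
\cite{CS11} also refers to it as the simpler proof of this case. We dispense with
the following parts of it:
\begin{itemize}
\item the Almost Diffeomorphism Theorem, together with Kreck's obstruction, the
algebra of quadratic forms and the theory of homotopy spheres;
\item $BO\langle5\rangle$-bordism, and the change of a normal structure along an
embedded 4-manifold that kills the bordism class;
\item both halves of the Bo\'echat--Haefliger theorem, and smoothing theory.
\end{itemize}
Apart from general position, the Whitney trick and characteristic classes, we use
only the classical tools stated at the end of \S2. In particular, nothing about
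$E^7(S^4)$ is needed for Theorem 1.1.

The Link Lemma 3.1 is a 7-dimensional analogue of the Lickorish--Wallace theorem.
The Engulfing Lemma 3.2 is a smooth case of the engulfing theorem of Stallings
and Zeeman, see \cite{HZ66}; we prove it directly. For the construction of
embeddings in $\R^7$ by surgery, as in our proof of Theorem 1.4, see Fang
\cite{Fa94}.

Theorem 1.2 is proved in \S4, independently of \S3. As in \cite{Sk10}, we extend
Haefliger's invariant of knots additively to embeddings of $N$ and quote its
injectivity for knots. Our extension is simply the vector bundle over $S^7$ which
has a section with zero set $fN$. It replaces the unlinked framings, retractions
and Barratt--Puppe sequences of \cite{Sk10}. The construction imitates the Serre
construction of algebraic geometry; compare also the divisors of quaternionic
line bundles in \cite{CG13}.

\section{Preliminaries}

\sub{The Bo\'echat--Haefliger invariant.}

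In the rest of the paper {\it $N$ is a closed connected oriented 4-manifold with
$H_1(N)=0$}. Thus $H^1(N)=H^3(N)=0$ and $H^2(N)$ is free. We identify $H^4(N)$
with $\Z$. Generic embeddings and isotopies of $N$ in $S^7$ miss $\infty$, so we
may work in $S^7$.

A {\it marked bundle} $(\xi,z)$ consists of an oriented rank 3 vector bundle
$\xi$ over $N$, with sphere bundle $P$, and a class $z\in H^2(P)$ which takes the
value 1 on a fibre. By the Leray--Hirsch theorem, $H^*(P)$ is a free
$H^*(N)$-module with basis $1,z$. Hence
$$z^2=uz-v\quad\text{for unique }u\in H^2(N),\ v\in H^4(N).$$

\begin{named}{The Bundle Lemma 2.1}
The map $(\xi,z)\mapsto(u,v)$ is a bijection from the set of isomorphism classes
of marked bundles to $H^2(N)\times H^4(N)$. Moreover,
$$w_2(\xi)=u\bmod2,\qquad p_1(\xi)=u^2-4v,\qquad z^3[P]=u^2-v.$$
\end{named}

\begin{proof}
Since $H^3(N)=0$, the structure group $SO_3=PU_2$ of $\xi$ lifts to $U_2$. So $P$
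is the projectivization of a rank 2 complex bundle $E$. After tensoring $E$ with
a line bundle, $z$ is the first Chern class of the dual tautological bundle over
$P$. Conversely, every $E$ gives a marked bundle in this way. The standard
formulas
$$z^2+c_1(E)z+c_2(E)=0,\qquad w_2(\xi)=c_1(E)\bmod2,\qquad
p_1(\xi)=c_1(E)^2-4c_2(E)$$
give $(u,v)=(-c_1(E),c_2(E))$ and the first two equalities. The bijectivity holds
because $(c_1,c_2):BU_2\to K(\Z,2)\times K(\Z,4)$ is 5-connected. Finally,
$z^3=uz^2-vz=(u^2-v)z$.
\end{proof}

For an embedding $f:N\to S^7$ let
\begin{itemize}
\item $T_f$ be a tubular neighborhood of $fN$, identified with the disk bundle of
the oriented normal bundle $\xi_f$;
\item $P_f:=\partial T_f$ and $C_f:=S^7-\Int T_f$;
\item $z_f\in H^2(C_f)$ be the linking number with $fN$.
\end{itemize}
By general position and Alexander duality, $C_f$ is simply-connected,
$H_3(C_f)=H_5(C_f)=0$, and $H_2(C_f)\cong\Z$ is generated by a fibre of $P_f$. So
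$z_f$, regarded as a map $C_f\to\CP^\infty$, induces an isomorphism on $\pi_2$.

Let $(u_f,v_f)$ be the invariants of the marked bundle $(\xi_f,z_f|_{P_f})$. The
{\it Bo\'echat--Haefliger invariant} is
$$\varkappa(f):=PDu_f\in H_2(N).$$
In other words, $\varkappa(f)$ is the projection to $N$ of the class dual to
$z_f^2|_{P_f}$. This is the definition of \cite[\S2]{Sk10}, where the dual of
$z_f$ is called the homology Seifert surface.\footnote{Other orientation
conventions replace $\varkappa$ by $-\varkappa$, which affects none of the
theorems.}

\begin{named}{The Exterior Lemma 2.2}
(a) We have $u_f\bmod2=w_2(N)$ and $v_f=u_f^2=\sigma(N)$.

(b) We have $\varkappa(f\#g)=\varkappa(f)$ for every embedding $g:S^4\to S^7$.

(c) If $\varkappa(f)$ is primitive, then $\pi_3(C_f)=0$.
\end{named}

\begin{proof}
(a) Since $P_f$ bounds $C_f$, we have $z_f^3[P_f]=0$, that is, $v_f=u_f^2$. Since
$\xi_f\oplus TN$ is trivial, $w_2(\xi_f)=w_2(N)$ and
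$-3u_f^2=p_1(\xi_f)=-p_1(N)=-3\sigma(N)$.

(b) We may obtain $f\#g$ by changing $f$ inside a small 7-ball. Over the
complement $N_0$ of a suitable 4-ball in $N$, the two sphere bundles coincide and
miss this 7-ball. There the two linking classes coincide too. So $u_{f\#g}$ and
$u_f$ agree in $H^2(N_0)\cong H^2(N)$.

(c) (This argument is from \cite[\S2]{Sk10}.) Choose $y\in H^2(N)$ with
$u_fy=1$. Then $z_f^2$ takes the value 1 on $y\cap[P_f]$, so
$H_4(C_f)\to H_4(\CP^\infty)$ is onto. Also $H_3(C_f)=0$, and the pair
$(\CP^\infty,C_f)$ is 3-connected. By the Hurewicz theorem,
$\pi_3(C_f)\cong\pi_4(\CP^\infty,C_f)\cong H_4(\CP^\infty,C_f)=0$.
\end{proof}

\sub{Classical tools.}

Below $K$ is either a point or $\CP^\infty$.

\smallskip
{\it The disk theorem} \cite{Pa60}. Any two orientation-preserving embeddings
$D^7\to S^7$ are ambient isotopic. In particular, the closed complement of a
7-ball in $S^7$ is a 7-ball.

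\smallskip
{\it Handle cancellation} \cite{Sm62}, \cite[\S\S6--8]{Mi65}. Let $W$ be a
compact cobordism from $C_0$ to $C_1$ which is a product between $\partial C_0$
and $\partial C_1$. Suppose that $\dim W\ge6$, that $W,C_0,C_1$ are
simply-connected, and that $H_*(W,C_0)$ is free. Then $W$ has a handle
decomposition on $C_0$ with exactly $\operatorname{rk}H_j(W,C_0)$ handles of each
index $j$.\footnote{This is what the proof of the $h$-cobordism theorem gives.
Remove the handles of index and coindex at most 1. Split the handle chain complex
into its homology and summands $\Z\overset1\to\Z$, realize the splitting by
handle slides, and cancel the pairs. All these moves take place in the interiors
of the level manifolds, so the product part of the boundary plays no role.}

\smallskip
{\it Surgery below the middle dimension.} Let $X$ be a compact spin manifold of
dimension 7 or 8 with a map to $K$. By surgeries in $\Int X$, compatible with the
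spin structure and the map, we can make $X$ simply-connected, make
$\pi_2(X)\to\pi_2(K)$ injective and, if $\dim X=8$, make $\pi_3(X)=0$. Indeed,
after making $X$ connected, kill the finitely generated kernel of
$\pi_j(X)\to\pi_j(K)$ successively for $1\le j\le\frac12\dim X-1$. The generators
are represented by embedded spheres. Their normal bundles are trivial because $X$
is spin and $\pi_2(SO_5)=0$, and circles are framed so that the spin structure
extends.

\smallskip
The last tool is also well known; for (a) see \cite[Lemma 6.1]{KS91}. We recall
the computation.

\begin{named}{The Bordism Lemma 2.3}
(a) $\Omega_7^{Spin}(K)=0$.

(b) A class $[P,z]\in\Omega_6^{Spin}(\CP^\infty)$ is zero if the numbers $z^3$
and $p_1(P)z$ are zero.
\end{named}

\begin{proof}
For $q=0,\dots,7$ the groups $\Omega_q^{Spin}$ are $\Z,\Z_2,\Z_2,0,\Z,0,0,0$, and
$\Omega_4^{Spin}$ is generated by the $K3$ surface, which has $p_1=-48$; see
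\cite{Mi63}. Consider the Atiyah--Hirzebruch spectral sequence with
$E^2_{p,q}=H_p(\CP^\infty;\Omega_q^{Spin})$, and let $t$ generate
$H^2(\CP^\infty)$.

(a) The only non-zero term of total degree 7 is $E^2_{6,1}=\Z_2$. The
differential $E^2_{8,0}\to E^2_{6,1}$ is reduction mod 2 followed by the dual of
$Sq^2$ \cite{Te93}. It is onto because $Sq^2t^3=t^4$.

(b) The non-zero terms of total degree 6 are $E^2_{6,0}=\Z$, $E^2_{4,2}=\Z_2$ and
$E^2_{2,4}=\Z$. So in the group $F$ of classes with $z^3=0$, the multiples of
$[\CP^1\times K3,t]$ form a subgroup of index at most 2. The number $p_1z$ equals
$-48$ on this class and $24$ on $8[\CP^3,t]-[\CP^3,2t]\in F$. Hence it is
injective on the subgroup and is congruent to $24$ mod $48$ on the other coset.
\end{proof}

\section{Links and proofs of Theorems 1.3 and 1.4}

\sub{Two lemmas on links.}

\begin{named}{The Link Lemma 3.1}
Let $C_0,C_1$ be compact simply-connected spin 7-manifolds with the same spin
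boundary, possibly empty. Let $h_i:C_i\to K$ be maps which agree on the boundary
and induce isomorphisms on $\pi_2$. Then surgery on some framed link in $C_0$
gives a manifold diffeomorphic to $C_1$ relative to the boundary.
\end{named}

\begin{proof}
By the Bordism Lemma 2.3(a), the closed manifold
$C_0\cup(\partial C_0\times I)\cup(-C_1)$, with its map to $K$, bounds a spin
manifold $W$ over $K$. After surgery below the middle dimension, $W$ is
simply-connected, $\pi_2(W)\to\pi_2(K)$ is injective and $\pi_3(W)=0$. Then both
maps $\pi_2(C_i)\to\pi_2(W)$ are isomorphisms, so both pairs $(W,C_i)$ are
3-connected. Therefore
$$H_j(W,C_0)=0\quad\text{for }j\le3,\qquad
H^j(W,C_0)\cong H_{8-j}(W,C_1)=0\quad\text{for }j\ge5.$$
By universal coefficients, $H_*(W,C_0)$ is free and concentrated in degree 4. By
handle cancellation, $W$ is obtained from $C_0\times I$ by attaching only
4-handles. Their attaching spheres form the required link.
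\end{proof}

\begin{named}{The Engulfing Lemma 3.2}
Let $Q$ be a simply-connected 7-manifold without boundary, and $L\subset Q$ a
link whose components are null-homotopic in $Q$. Then $L$ lies in the interior of
a 7-ball in $Q$.
\end{named}

\begin{proof}
Call a subset of $Q$ {\it local} if it lies in the interior of a 7-ball. This
property is preserved by ambient isotopy.

There is a homotopy from a local link to $L$. A generic homotopy of a closed
3-manifold in a 7-manifold consists of immersions. They are embeddings except at
finitely many moments, when one sheet passes transversally through another at a
single point. So $L$ is obtained from a local link by isotopies and finitely many
{\it finger moves}. A finger move on a link $L'$ uses an arc $\gamma$ that meets
$L'$ only at its ends: a small disk of $L'$ is pushed along $\gamma$ and through
the sheet at the other end. Up to isotopy, the result lies in any given
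neighborhood of $L'\cup\gamma$. Thus it suffices to show that $L'\cup\gamma$ is
local whenever $L'$ is.

Let $L'\subset\Int B$ for a ball $B$. Take an arc $\gamma'\subset\Int B$ which
coincides with $\gamma$ near its ends and otherwise misses $L'$. By general
position, $Q-L'$ is simply-connected, and homotopic arcs in a 7-manifold are
isotopic. So an ambient isotopy fixed near $L'$ carries $\gamma$ to $\gamma'$.
Hence $L'\cup\gamma$ is local.
\end{proof}

\sub{Proof of the Primitivity Theorem 1.3.}

Abbreviate the subscript $f_i$ to $i$. By the Exterior Lemma 2.2(a),
$(u_0,v_0)=(u_1,v_1)$. So the Bundle Lemma 2.1 gives an orientation-preserving
bundle isomorphism $\varphi:T_0\to T_1$ such that $\varphi f_0=f_1$ and
$\varphi^*(z_1|_{P_1})=z_0|_{P_0}$. Identify $P_0$ with $P_1$ by $\varphi$. Then
the maps $z_i:C_i\to\CP^\infty$ can be chosen to agree on $P_0$. The spin
structures of $C_i\subset S^7$ agree there as well, since $H^1(P_0;\Z_2)=0$.

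By the Link Lemma 3.1, $C_1$ is obtained from $C_0$, relative to the boundary, by
surgery on a link $L$. Since $\pi_3(C_0)=0$, the Engulfing Lemma 3.2 gives a
7-ball $B\subset\Int C_0$ with $L\subset\Int B$. Perform the surgery inside $B$.
We see that $\varphi$ extends to an orientation-preserving embedding
$$\Phi:\ S^7-\Int B=T_0\cup(C_0-\Int B)\ \longrightarrow\ T_1\cup C_1=S^7.$$
By the disk theorem, $S^7-\Int B$ is a ball and $\Phi$ is isotopic to the
inclusion. Hence $f_1=\Phi f_0$ is isotopic to $f_0$. \qed

\sub{Proof of the Realization Theorem 1.4.}

Let $u$ be dual to $x$. Take the marked bundle $(\xi,z)$ with invariants
$(u,u^2)$, its disk bundle $T\supset N$, and $P=\partial T$. By the Bundle Lemma
2.1,
$$w_2(TN\oplus\xi)=0,\qquad p_1(TN\oplus\xi)=3\sigma(N)-3u^2=0,\qquad z^3[P]=0.$$
So $P$ is spin and $p_1(P)=0$. By the Bordism Lemma 2.3(b), $P$ bounds a spin
manifold $C$ over which $z$ extends. After surgery below the middle dimension,
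$C$ is simply-connected and $z:H_2(C)\to\Z$ is injective. Then a fibre of $P$
generates $H_2(C)$.

Put $M:=T\cup_PC$. This manifold is simply-connected because
$\pi_1(P)\cong\pi_1(T)$. We have $H_2(M)=0$, because $H_2(M,C)\cong H_2(T,P)=0$
and the fibre bounds in $T$. So $M$ is 2-connected, and hence spin. By the Link
Lemma 3.1 with $K$ a point, surgery on a link $L\subset M$ gives $S^7$.

The class in $H_4(P)$ dual to $z$ maps to $[N]$ in $H_4(T)$. It maps to zero in
$H_4(C)$, since $z$ extends over $C$. Thus $[N]=0$ in $H_4(M)$, and every
component of $L$ has intersection number zero with $N$. As $M$ is
simply-connected, $N$ is connected and both codimensions are at least 3, the
Whitney trick \cite[Theorem 6.6]{Mi65} moves $L$ off $N$, and so off $T$.

Now the surgery changes only $C$, and gives $S^7\cong T\cup_PC'$. Choose this
diffeomorphism to preserve the orientation of $T$. It restricts to an embedding
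$f:N\to S^7$ with $T_f=T$ and $C_f=C'$. The manifold $C'$ is obtained from the
exterior of $L$ in $C$ by attaching cells of dimensions 4 and 7, so $z$ extends
from $P$ over $C'$. The extension takes the value 1 on a fibre and therefore
equals $z_f$. Hence $u_f=u$. \qed

\medskip
This completes the proof of the Triviality Theorem 1.1.

\section{Vector bundles and proof of the Effectiveness Theorem 1.2}

\sub{The bundle invariant.}

An {\it equation} for an embedding $f:N\to S^7$ is a pair $(V,s)$, where
\begin{itemize}
\item $V$ is an oriented rank 3 vector bundle over $S^7$;
\item $s$ is a section of $V$ with zero set $fN$, whose derivative along $fN$ is
an orientation-preserving isomorphism $\xi_f\to V|_{fN}$.
\end{itemize}

\begin{named}{The Equation Lemma 4.1}
If $\varkappa(f)=0$, then $f$ has an equation $(V,s)$, and $V$ is unique up to
isomorphism.
\end{named}

\begin{proof}
Let $V_0$ be the pull-back of $\xi_f$ to $T_f$, and $s_0$ its tautological
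section. Over $P_f$ we have $V_0=\R s_0\oplus\tau$, where $\tau$ is the tangent
bundle along the fibres. Any extension of $\tau$ to an oriented plane bundle
$\lambda$ over $C_f$ gives an equation: glue $(V_0,s_0)$ to
$(\R\oplus\lambda,(1,0))$.

The bundle of every equation $(V,s)$ arises in this way. Indeed, identify
$V|_{T_f}$ with $V_0$ so that $s$ and $s_0$ have the same derivative along $fN$.
As $r$ decreases from 1 to 0, the sections $y\mapsto s(ry)/r$ deform $s|_{T_f}$
to $s_0$ without zeros on $P_f$. So we may assume that $s=s_0$ on $T_f$, and take
$\lambda=s^\perp$ over $C_f$.

By Lemmas 2.1 and 2.2(a), the marked bundle of $f$ is the product one. So
$e(\tau)=2z_f|_{P_f}$, which extends over $C_f$. Since $BSO_2=K(\Z,2)$, an
extension $\lambda$ exists. It is unique relative to $P_f$ because
$H^2(C_f,P_f)\cong H_5(C_f)=0$.
\end{proof}

For $\varkappa(f)=0$ put $a(f):=[V]\in\pi_7(BSO_3)$. An ambient isotopy carries
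equations to equations, so $a$ is an isotopy invariant. It is defined for all
embeddings of $S^4$.

\begin{named}{The Sum Lemma 4.2}
If $\varkappa(f)=0$, then $a(f\#g)=a(f)+a(g)$ for every embedding $g:S^4\to S^7$.
\end{named}

\begin{proof}
Take equations for $f$ and $g$. In a small ball about a zero, each section is the
projection $\R^4\times\R^3\to\R^3$, for suitable oriented coordinates and
trivialization. Remove these two balls and glue the boundaries by a reflection in
the factor $\R^4$. This gives the pair $(S^7,(f\#g)N)$, and the two equations
glue to an equation for $f\#g$. Its bundle is the connected sum of the two
bundles, which represents their sum in $\pi_7(BSO_3)$.
\end{proof}

\sub{Proof of the Effectiveness Theorem 1.2.}

If $fN\subset\R^6$, then $S^7-fN$ is homotopy equivalent to the suspension of
$S^6-fN$. So $z_f^2=0$ and $\varkappa(f)=0$.

By the Sum Lemma 4.2 it remains to show that the homomorphism
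$a:E^7(S^4)\to\pi_7(BSO_3)$ has trivial kernel. We use Haefliger's unknotting
criterion: {\it an embedding $g:S^4\to S^7$ is isotopic to the standard one if,
for some normal framing, the projection $P_g\cong S^4\times S^2\to S^2$ extends
over $C_g$.}\footnote{The hypothesis implies that $g$ maps to zero in the exact
sequence $\pi_5(G,SO)\to E^7(S^4)\to\pi_4(G_3,SO_3)$ of \cite[4.11]{Ha66}. Here
$G_q$ is the space of degree one self-maps of $S^{q-1}$, and $G=\lim G_q$. The
group $\pi_5(G,SO)$ vanishes because $\pi_5(G)=\pi_5^S=0$ and $\pi_4(SO)=0$.}

Suppose that $a(g)=0$. Then $gS^4=s^{-1}(0)$ for a map $s:S^7\to\R^3$ with
regular value 0. A small tubular neighborhood of $gS^4$ can be identified with
$S^4\times D^3$ so that $s$ is a positive multiple of the projection. Then
$s/|s|:C_g\to S^2$ is the required extension. \qed

\end{document}
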